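\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bn}{\mathbf n}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}
\newcommand{\bX}{\mathbf X}
\newcommand{\gradG}{\nabla_\Gamma}
\newcommand{\divG}{\operatorname{div}_\Gamma}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{The Stokes problem on embedded surfaces:\\ Optimal geometric bounds for the inf-sup constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

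\begin{document}
\maketitle

\begin{abstract}
The Stokes problem on a closed $C^2$ hypersurface $\Gamma\subset\R^{d+1}$ is known to be well-posed, with constants that depend on $\Gamma$ in an unspecified way. We prove that its inf-sup constant is at least $c_d\,S/\|\bH\|_{L^d}$. Here $\bH$ is the Weingarten mapping and $S$ is a Sobolev constant, which for $d=2$ is equivalent to the isoperimetric constant. No smallness or topological assumption is needed, and the bound is optimal in both quantities simultaneously. We then show that a family with bounded $\|\bH\|_{L^d}$ is uniformly inf-sup stable if and only if $S$ is bounded away from zero. Finally, all closed surfaces in $\R^3$ with Willmore energy at most $8\pi-\delta$ are uniformly inf-sup stable, and the threshold $8\pi$ is sharp.
\end{abstract}

\section{Introduction}
The surface Stokes equations model the slow tangential flow of a viscous film or membrane. Jankuhn, Olshanskii and Reusken \cite[Theorem 4.3]{JOR} proved their well-posedness on closed $C^2$ hypersurfaces $\Gamma$ by means of a Korn inequality and an inf-sup estimate. Later work includes maximal regularity for the evolution problem \cite{PSW}, an $L^p$ theory on hypersurfaces of limited smoothness \cite{BNS}, and reformulations without saddle point structure \cite{NS}. In these papers $\Gamma$ is fixed and the constants are allowed to depend on it.

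For a membrane, however, the shape varies, and typically only an integral of the curvature is under control. It is then natural to ask which geometric quantities govern the stability of the Stokes problem. In the energy norm this is a question about the inf-sup constant $\beta$ alone. The proof in \cite{JOR} tests with $\gradG\Delta_\Gamma^{-1}p$. Combined with Bochner's identity, as in the $L^2$ Calder\'on--Zygmund inequality (see, e.g., \cite{GP}), it bounds $\beta$ in terms of $\|\bH\|_{L^\infty}$ and the first eigenvalue of $-\Delta_\Gamma$. This bound degenerates even when a small steep bump is added to a sphere. We are not aware of an earlier bound involving only scale-invariant integrals of the curvature.

This paper has two main contributions. The first is the estimate
\begin{equation}\label{intro}
\beta(\Gamma)\ \ge\ c_d\,\frac{S(\Gamma)}{\|\bH\|_{L^d(\Gamma)}}
\end{equation}
for every closed connected $C^2$ hypersurface of dimension $d\ge2$ (Theorem~\ref{ThMain}). Here $S$ is the Sobolev constant defined in \eqref{defS}, and $c_d>0$ depends only on $d$. For $d=2$ the right-hand side is essentially the isoperimetric constant divided by the square root of the bending energy. The estimate is attained, up to a constant factor, over the whole range of the two quantities (Theorem~\ref{ThSharp}).

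The second contribution is a description of how stability is lost. If $\|\bH\|_{L^d}$ is bounded, then $\beta\to0$ exactly when $S\to0$ (Theorem~\ref{ThConv}). For surfaces in $\R^3$ this cannot happen if the Willmore energy is at most $8\pi-\delta$, and for topological spheres the worst inf-sup constant in this class is of exact order $\delta$ (Theorem~\ref{ThW}).

For $d\ge3$ we obtain \eqref{intro} by replacing the Laplace equation in \cite{JOR} with a quasilinear one, using a pointwise inequality of the type employed by Cianchi and Maz'ya \cite{CM}. This argument breaks down for $d=2$, and most of the paper concerns that case. There we use the bounded solutions of the divergence equation due to Bourgain and Brezis \cite{BB} in local conformal charts. Passing from local to global estimates along chains of Whitney balls is familiar from Euclidean domains, e.g., \cite{DMRT}. The new point is a counting argument showing that the cost of this passage is only the square root of the total curvature.

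Notation is fixed in section~\ref{s_prelim}. Section~\ref{s_weight} contains a weighted inf-sup estimate, which is applied to the Stokes problem in section~\ref{s_Stokes}. Upper bounds are derived in section~\ref{s_upper}, and section~\ref{s_W} treats the Willmore threshold. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{s_prelim}
Let $\Gamma\subset\R^{d+1}$, $d\ge2$, be a closed connected embedded $C^2$ hypersurface with normal $\bn$, and let $\bP=\mathbf I-\bn\bn^T$, $\bH=\gradG\bn$, $\kappa=\tr\bH$ and $\Ric=\kappa\bH-\bH^2$. For $d=2$ we have $\Ric=K\bP$, with $K$ the Gauss curvature. We write $\|\cdot\|$ for the norm of $L^2(\Gamma)$, and $|\cdot|$ for the Frobenius norm and for the measure of a set. Unless stated otherwise, the constants $c,C>0$ depend only on $d$, and $\simeq$ denotes two-sided bounds with such constants.

Following \cite{JOR}, $V_T$ is the space of tangential fields in $H^1(\Gamma)^{d+1}$. For $\bu\in V_T$, let $\nabla\bu^e$ be the componentwise tangential derivative, $\gradG\bu=\bP\nabla\bu^e$ the covariant derivative, and $E_s(\bu)$ the symmetric part of $\gradG\bu$. We use the norm
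\begin{equation}\label{norm}
\|\bu\|_1^2:=|\Gamma|^{-2/d}\|\bu\|^2+\|\nabla\bu^e\|^2=|\Gamma|^{-2/d}\|\bu\|^2+\|\gradG\bu\|^2+\|\bH\bu\|^2 ,
\end{equation}
which is the usual $H^1$ norm if $|\Gamma|=1$. Let $V_T^0$ be the orthogonal complement of the Killing fields $E=\ker E_s$, let $L^2_0(\Gamma)$ consist of the functions with mean zero, and put
\[
a(\bu,\bv)=2\mu\int_\Gamma E_s(\bu):E_s(\bv)\,ds,\qquad b(\bu,p)=-\int_\Gamma p\,\divG\bu\,ds,\qquad\mu>0.
\]
The inf-sup constants for the $H^1$ norm and for the energy norm are
\[
\beta:=\inf_{p\in L_0^2}\sup_{\bv\in V_T^0}\frac{b(\bv,p)}{\|\bv\|_1\|p\|},\qquad
\beta_E:=\inf_{p\in L_0^2}\sup_{\bv\in V_T^0}\frac{b(\bv,p)}{\|E_s(\bv)\|\,\|p\|}.
\]
Clearly $\beta\le\beta_E\le\sqrt d$. Since $b(\cdot,p)$ vanishes on $E$, both suprema may be taken over $V_T\setminus E$. With $\bar q$ the mean of $q$, define
\begin{equation}\label{defS}
S:=\inf_{q\ne\rm const}\frac{\|\gradG q\|_{L^\alpha}}{\|q-\bar q\|},\qquad \alpha:=\frac{2d}{d+2}.
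\end{equation}
For $d=2$ the coarea formula gives
\begin{equation}\label{defI}
I\le S\le\sqrt2\,I,\qquad I:=\inf\big\{|\partial\Omega|/|\Omega|^{1/2}:\ \Omega\subset\Gamma,\ 0<|\Omega|\le|\Gamma|/2\big\}.
\end{equation}
The numbers $\beta$, $\beta_E$, $S$ and $\|\bH\|_{L^d}$ are invariant under dilations. Concentrating $q$ at a point, and using that the Gauss map is onto, one finds
\begin{equation}\label{trivial}
0<S\le C,\qquad \|\bH\|_{L^d}\ge c .
\end{equation}
On smooth $\Gamma$, Bochner's identity (cf. \cite[Lemma 2.1]{JOR}) reads
\begin{equation}\label{Bochner}
\int_\Gamma\tr\big((\gradG\bu)^2\big)\,ds=\int_\Gamma(\divG\bu)^2-\bu\cdot\Ric\bu\,ds,\qquad\bu\in V_T .
\end{equation}
Let $D_R\subset\R^2$ be the open disc of radius $R$ about $0$, and $D=D_1$. By the theorem of Bourgain and Brezis \cite{BB}, for each $f\in L^2(D)$ with mean zero there is $\by\in H_0^1(D)^2$ with
\begin{equation}\label{BB}
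\Div\by=f,\qquad\|\by\|_{L^\infty(D)}+\|\nabla\by\|_{L^2(D)}\le C\|f\|_{L^2(D)} .
\end{equation}

\section{A weighted inf-sup estimate}\label{s_weight}
For a continuous function $w>0$ on $\Gamma$, put $\|\bu\|_w^2:=\|\gradG\bu\|^2+\int_\Gamma w|\bu|^2ds$.

\begin{thm}\label{ThWeight}
Let $N:=\big\||\Ric|+w\big\|_{L^{d/2}}$. Then
\begin{equation}\label{weight}
\|p\|\le C\Big(1+\frac{\sqrt N}{S}\Big)\sup_{\bu\in V_T}\frac{b(\bu,p)}{\|\bu\|_w}\qquad\text{for all }p\in L_0^2(\Gamma).
\end{equation}
\end{thm}

It suffices to consider smooth $\Gamma$. Indeed, there are smooth hypersurfaces $\Gamma_j$ and diffeomorphisms $\Gamma\to\Gamma_j$ converging to the identity in $C^2$. Transport functions by composition, and vector fields by composition followed by tangential projection. Then $S$ and $N$ converge, and the forms $b$ and $\|\cdot\|_w^2$ converge in operator norm. So $\Gamma$ is smooth in the rest of this section.

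\subsection{The case $d\ge3$}
Here $1<\alpha<2$ and $\alpha'=2d/(d-2)$. By density we may assume that $p\neq0$ is smooth. For $\eps>0$ let $\phi$ be the minimizer with mean zero of $\int_\Gamma\frac1\alpha(\eps^2+|\gradG\phi|^2)^{\alpha/2}-p\phi\,ds$. It is $C^1$ by \cite{To}, and then smooth because the equation is nondegenerate. Put
\[
\bu=\gamma\,\gradG\phi,\qquad\gamma=(\eps^2+|\gradG\phi|^2)^{(\alpha-2)/2},
\]
so that $\divG\bu=-p$ and $b(\bu,p)=\|p\|^2$. Let $X=\int_\Gamma\bu\cdot\gradG\phi\,ds=\int_\Gamma p\phi\,ds$. From $|\bu|\le|\gradG\phi|^{\alpha-1}$ we get $\|\bu\|_{L^{\alpha'}}^{\alpha'}\le X$. Moreover $\|\gradG\phi\|_{L^\alpha}^\alpha\le X+\eps^\alpha|\Gamma|$, hence $X\le S^{-1}\|p\|(X+\eps^\alpha|\Gamma|)^{1/\alpha}$. Therefore
\[
\limsup_{\eps\to0}\|\bu\|_{L^{\alpha'}}\le\|p\|/S.
\]
We have $\gradG\bu=AZ$, where $Z$ is $\gamma$ times the covariant Hessian of $\phi$ and
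\[
A=\bP-(2-\alpha)\frac{\gradG\phi\otimes\gradG\phi}{\eps^2+|\gradG\phi|^2}.
\]
On the tangent space $A$ has eigenvalues $A_i\in[\alpha-1,1]$. In an eigenbasis,
\[
\tr\big((\gradG\bu)^2\big)=\sum_{i,j}A_iA_jZ_{ij}^2\ge(\alpha-1)\sum_{i,j}A_i^2Z_{ij}^2=\frac{d-2}{d+2}|\gradG\bu|^2 .
\]
Now \eqref{Bochner} and H\"older's inequality give $\frac{d-2}{d+2}\|\bu\|_w^2\le\|p\|^2+N\|\bu\|_{L^{\alpha'}}^2$. Letting $\eps\to0$ proves \eqref{weight}, with $C^2=\frac{d+2}{d-2}$.\qed

\subsection{The case $d=2$: a local estimate}
From now until the end of section~\ref{s_weight}, $d=2$. Replacing $w$ by $w+|K|$, we may assume $w\ge|K|$ and redefine $N=\int_\Gamma w\,ds$. Let $g$ be the metric of $\Gamma$, let $B(x,t)$ be the open geodesic ball, and put $\theta(x,t):=|B(x,t)|/t^2$.

In geodesic polar coordinates about $x$, write the area element as $J\,d\tau\,d\varphi$ and set $j=J/\tau$. The Jacobi equation gives $j'(\tau)=-\tau^{-2}\int_0^\tau\xi KJ\,d\xi$. Hence, for $T$ up to the cut time,
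\begin{equation}\label{jac}
\int_0^T|j'|\,d\tau\le\int_0^T|K|J\,d\tau .
\end{equation}
If $j$ is extended by zero beyond the cut time, then $\theta(x,t)=\int\!\int_0^1j(\xi t,\varphi)\,\xi\,d\xi\,d\varphi$. This yields a comparison of classical type (cf. \cite{Ha}), valid for every smooth metric on $\Gamma$:
\begin{equation}\label{area}
\theta(x,t)\le\theta(x,t')+\frac12\int_{B(x,t)}|K|\,ds,\qquad0<t'\le t .
\end{equation}

We call $(x,t)$ \emph{$\eps$-flat} if $\int_{B(x,t)}w\,ds\le\eps\,\theta(x,t)$. Thin tubes, for which $\theta$ is small, are not excluded. Let $\mathcal T_\delta$ be the set of $\lambda\in C^\infty(\bar D)$ with mean zero such that
\begin{equation}\label{T}
\int_{D\cap\{\xi<\lambda<\xi+1\}}|\nabla\lambda|^2\,dz\le\delta\qquad\text{for all }\xi\in\R .
\end{equation}
The next two lemmas are proved in the Appendix.

\begin{lem}\label{LemPlane}
If $\delta$ is small enough and $\lambda\in\mathcal T_\delta$, then $\|e^{|\lambda|}-1\|_{L^4(D)}\le C\sqrt\delta$. In the metric $e^{2\lambda}|dz|^2$, the distance between $z,z'\in D$ is at most $C|z-z'|^{1/2}$, and every curve from $0$ to $\partial D_{1/8}$ has length at least $1/100$.
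\end{lem}

\begin{lem}\label{LemChart}
There are absolute constants $\eps_0,c_0\in(0,1/5)$ with the following property, where $c_1:=c_0/100$. Let $(x,t)$ be $\eps$-flat, $\eps\le\eps_0$, and let $\theta=\theta(x,t)$. Then there is a smooth immersion $\Phi:\bar D\to B(x,t/4)$ with $\Phi(0)=x$ such that
\begin{itemize}
\item[(i)] $\Phi^*g=(c_0t)^2e^{2\lambda}|dz|^2$ with $\lambda\in\mathcal T_{C\eps}$;
\item[(ii)] every point has at most $C/\theta$ preimages in $D$;
\item[(iii)] every point of $B(x,c_1t)$ has at least $c/\theta$ preimages in $D$, one of which lies in $D_{1/8}$.
\end{itemize}
\end{lem}

\begin{lem}\label{LemLocal}
There is an absolute constant $\eps_1\in(0,\eps_0]$ such that the following holds. Let $(x,t)$ be $\eps_1$-flat, $p\in L^2(\Gamma)$ and $o:=\min_{\gamma\in\R}\|p-\gamma\|_{L^2(B(x,c_1t))}$. Then there is $\bu\in V_T$, supported in $B(x,t/4)$, with $b(\bu,p)=o^2$ and $\|\bu\|_w\le Co$.
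\end{lem}
\begin{proof}
We may assume $o>0$ and, after a dilation under which $w$ scales like $K$, that $c_0t=1$. Take $\Phi$ and $\lambda$ from Lemma~\ref{LemChart}. Put $f=e^\lambda(p\circ\Phi-\gamma)$, with $\gamma\in\R$ chosen so that $\int_De^\lambda f=0$, and let $F=\|f\|_{L^2(D)}$. For $k\in\mathbb Z$ let $f_k$ be the restriction of $f$ to $\{-\frac12\le\lambda-k<\frac12\}$, extended by zero, and let $\bar f_k$ be its mean over $D$. We have
\[
\sum_{k\ne0}|\bar f_k|\le C\,|\{|\lambda|\ge\tfrac12\}|^{1/2}F,\qquad\sum_k\bar f_k=\frac1\pi\int_D(1-e^\lambda)f .
\]
So $\sum_k|\bar f_k|\le C\sqrt{\eps_1}F$ by Lemma~\ref{LemPlane}.

Let $\by_k$ solve \eqref{BB} for $f_k-\bar f_k$; then $\sum_k\|\by_k\|_{L^\infty}^2+\|\nabla\by_k\|_{L^2}^2\le CF^2$. Fix $\chi\in C_0^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$, and set $\by=\sum_k\chi(\lambda-k)\by_k$. At each point at most two terms are nonzero, and \eqref{T} gives
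\[
\sum_k\int_{\{|\lambda-k|<1\}}|\nabla\lambda|^2|\by_k|^2\le C\eps_1F^2 .
\]
Since $\sum_k\chi(\lambda-k)f_k=f$, it follows that
\[
\|\by\|_{L^\infty}+\|\nabla\by\|_{L^2}+\big\||\nabla\lambda|\,\by\big\|_{L^2}\le CF,\qquad
\|\Div\by+\by\cdot\nabla\lambda-f\|_{L^2}\le C\sqrt{\eps_1}F\le\tfrac12F
\]
for $\eps_1$ small. In the metric $\Phi^*g$, the field $\bv=e^{-\lambda}\by$ has length $|\by|$, and its covariant derivative has $L^2$ norm at most $CF$. Define
\[
\bu(x')=-\sum_{z\in D,\ \Phi(z)=x'}d\Phi(z)\,\bv(z).
\]
As $\bv\in H^1_0(D)^2$ and $\Phi$ is a local isometry, $\bu\in V_T$, and its derivative is obtained by summing over the preimages. Hence
\[
b(\bu,p)=\int_D(p\circ\Phi-\gamma)\Div(e^\lambda\by)=\int_Df\,(\Div\by+\by\cdot\nabla\lambda)\ge\tfrac12F^2 .
\]
By (ii), $\|\gradG\bu\|^2\le CF^2/\theta$ and $\int_\Gamma w|\bu|^2\le\eps_1\theta\,(CF/\theta)^2$. By (iii), $F^2\ge c\,o^2/\theta$. Thus $b(\bu,p)/\|\bu\|_w\ge c\sqrt\theta F\ge c\,o$, and a multiple of $\bu$ has the required properties.
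\end{proof}

\subsection{The case $d=2$: a length scale}
We next construct a function $r$ below which Lemma~\ref{LemLocal} applies and whose logarithm is close to harmonic.

\begin{lem}\label{LemScale}
There are a $1$-Lipschitz function $r>0$ on $\Gamma$ and an open set $Z$ such that
\begin{itemize}
\item[(i)] $(x,t)$ is $\eps_1$-flat whenever $t\le r(x)/6$;
\item[(ii)] $|\gradG r|=1$ a.e. outside $Z$, and $\int_Zr^{-2}ds\le CN$;
\item[(iii)] for $\sigma:=\log r$, the distribution $\Delta_\Gamma\sigma$ is a measure of total variation at most $CN$.
\end{itemize}
\end{lem}
\begin{proof}
Let $t(x)$ be the smallest $t>0$ with $\int_{B(x,t)}w\,ds=\eps_1\theta(x,t)$. It exists, and is bounded above and away from zero, since $\theta\to\pi$ as $t\to0$ and $\theta\to0$ as $t\to\infty$. Vitali's lemma gives finitely many points $x_i$ with $t_i=t(x_i)$ such that the balls $B(x_i,2t_i)$ are disjoint, and such that for every $x$ there is $i$ with $t_i\le2t(x)$ and $\dist(x,x_i)\le6t(x)$. Put
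\[
r(x)=\min_i\max\{t_i,\dist(x,x_i)\},\qquad Z=\bigcup_iB(x_i,t_i).
\]
Then $r(x)\le6t(x)$, which gives (i). On $B(x_i,t_i)$ we have $r=t_i$, and outside $Z$ the function $r$ is the distance to the set $\{x_i\}$. Also $\int_Zr^{-2}=\sum_i\theta(x_i,t_i)\le N/\eps_1$. This proves (ii).

Follow the geodesic from $x_i$ in direction $\varphi$ up to the last time $\tau_i(\varphi)$ at which it realizes the distance to the set $\{x_k\}$. These segments cover almost every point exactly once, and $r=\max\{t_i,\tau\}$ along them. For smooth $\zeta$ with $|\zeta|\le1$, integration by parts along the segments gives
\[
\Big|\int_\Gamma\gradG\zeta\cdot\gradG\sigma\,ds\Big|=\Big|\sum_i\int_{\{\tau_i>t_i\}}\int_{t_i}^{\tau_i}j\,\partial_\tau\zeta\,d\tau\,d\varphi\Big|
\le2\sum_i\int_{\{\tau_i>t_i\}}\Big(j(t_i)+\int_0^{\tau_i}|j'|\,d\tau\Big)d\varphi .
\]
We have $j(t_i)\le2\int_0^1j(\xi t_i)\xi\,d\xi+\int_0^{\tau_i}|j'|$. By \eqref{jac}, the right-hand side above is therefore at most $4\sum_i\theta(x_i,t_i)+4\int_\Gamma|K|\le CN$.
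\end{proof}

Applying the heat semigroup for a short time, we get a smooth $\sigma'$ with $|\sigma'-\sigma|\le\log2$ and $\|\Delta_\Gamma\sigma'\|_{L^1}\le CN$. We collect all error terms in the measure
\begin{equation}\label{omega}
\omega:=\big(w+r^{-2}1_Z+|\Delta_\Gamma\sigma'|\big)\,ds+|\Delta_\Gamma\sigma|,\qquad\omega(\Gamma)\le CN .
\end{equation}
Where $\omega$ is small, $\sigma$ has neither maxima nor saddles, in the following quantitative sense. Put $c_2=c_1/24$.

\begin{lem}\label{LemReg}
There are absolute constants $\delta,\eta>0$ with the following property. Call $x$ \emph{regular} if $\omega(B(x,t))\le\delta\,\theta(x,t)$ for $t=r(x)/6$. If $x$ is regular, then
\begin{itemize}
\item[(i)] there is a point $x^+\in B(x,c_2r(x))$ with $\sigma(x^+)\ge\sigma(x)+2\eta$;
\item[(ii)] any $y,y'\in B(x,4c_2r(x))$ are joined by a curve in $B(x,r(x)/6)$ on which $\sigma\ge\min\{\sigma(y),\sigma(y')\}-\eta$.
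\end{itemize}
\end{lem}
\begin{proof}
The pair $(x,t)$ is $\delta$-flat. Take the chart $\Phi$ of Lemma~\ref{LemChart} and scale so that $c_0t=1$, i.e., $r(x)=R_0:=6/c_0$. We claim that for any $\eta>0$, if $\delta$ is small enough, there is $z_0\in\R^2$ with $|z_0|=R_0$ and
\begin{equation}\label{cone}
\big|\sigma\circ\Phi(z)-\log|z-z_0|\big|\le\eta/2\qquad\text{on }D .
\end{equation}
Consider any sequence of such configurations with $\delta_n\to0$, and write $\sigma_n$ for $\sigma\circ\Phi$. We have $|r\circ\Phi-R_0|\le R_0/24$ and $|\nabla e^{\sigma_n}|\le e^{\lambda_n}$. By Lemma~\ref{LemPlane}, $e^{\lambda_n}\to1$ in $L^4(D)$. So $\sigma_n$ is bounded in $W^{1,4}(D)$, and a subsequence converges uniformly to some $\sigma_\infty$. By Lemma~\ref{LemChart}(ii), the total variation of $\Delta\sigma_n$ and the measure of $\Phi^{-1}(Z)$ tend to zero. Hence $\sigma_\infty$ is harmonic. Testing $\Delta(\sigma_n-\sigma_\infty)$ with $\zeta(\sigma_n-\sigma_\infty)$, $\zeta\in C_0^\infty(D)$, shows that $\nabla\sigma_n\to\nabla\sigma_\infty$ in $L^2_{\rm loc}$. Since $|\nabla e^{\sigma_n}|=e^{\lambda_n}$ a.e. outside $\Phi^{-1}(Z)$, we get $|\nabla e^{\sigma_\infty}|=1$. Write $e^{\sigma_\infty}=|G|$ with $G$ holomorphic. Then $|G'|=1$, so $|G(z)|=|z-z_0|$ with $|z_0|=R_0$. This proves the claim.

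By Lemma~\ref{LemPlane} there is an absolute $\varrho\in(0,1)$ with $\Phi(\bar D_\varrho)\subset B(x,c_2R_0)$. Put $3\eta=\log(1+\varrho/R_0)$. Then $x^+=\Phi(-\varrho z_0/R_0)$ satisfies (i). In (ii), the points $y,y'$ lie in $B(x,c_1t)$, so they have preimages $z,z'\in D_{1/8}$, say with $|z-z_0|\le|z'-z_0|$. Join $z$ to $z'$ by a short arc of the circle about $z_0$, followed by a radial segment. This curve lies in $D$, and on it $|\cdot-z_0|\ge|z-z_0|$. Now (ii) follows from \eqref{cone}.
\end{proof}

\subsection{The case $d=2$: the global estimate}
Denote by $\dist_*$, $B_*$ and $|\cdot|_*$ the distance, balls and area of the metric $r^{-2}g$. The function $\sigma$ is $1$-Lipschitz for $\dist_*$, and
\[
B(x,Tr(x)/2)\subset B_*(x,T)\subset B(x,2Tr(x))\qquad\text{for }T\le1 .
\]
By Lemma~\ref{LemScale}(i) and \eqref{area}, $\theta(x,t)\le2\theta(x,t')$ for $t'\le t\le r(x)/6$. Thus $|\cdot|_*$ is doubling, with an absolute constant, on $\dist_*$-balls of radius at most $1/24$.

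Let $h=c_1/48$ and let $\mathcal V$ be a maximal $h$-separated set for $\dist_*$. For $v,v'\in\mathcal V$ write $v\sim v'$ if $0<\dist_*(v,v')<3h$, and put $r_v=r(v)$, $\theta_v=|B_*(v,h)|_*$. By doubling, this graph has bounded degree, and $\theta_v\simeq\theta_{v'}$, $r_v\simeq r_{v'}$ for $v\sim v'$. Along any curve we can pick points less than $h$ apart, and vertices less than $h$ away from them. This gives a path in the graph that follows the curve. In particular, a ball $B_*(x,T)$ contains at most $C(T)$ vertices, and their values $\theta_v$, $r_v$ are comparable up to a factor $C(T)$.

The smooth metric $e^{-2\sigma'}g$ has lengths within a factor $2$ of those of $r^{-2}g$, and its curvature measure $(K+\Delta_\Gamma\sigma')ds$ is dominated by $\omega$. Applying \eqref{area} to it with radii $2T$ and $h/2$ gives
\begin{equation}\label{growth}
|B_*(v,T)|_*\le CT^2\big(\theta_v+\omega(B_*(v,4T))\big),\qquad T\ge1 .
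\end{equation}
For functions $\phi$ on $\mathcal V$ we define, with sums over ordered pairs,
\[
\|\phi\|_{\mathcal V}^2=\sum_v\theta_vr_v^2\phi_v^2,\qquad
\mathcal E(\phi)^2=\sum_{v\sim v'}\theta_vr_v^2|\phi_v-\phi_{v'}|^2,\qquad
[\phi]=\sum_{v\sim v'}\theta_vr_v|\phi_v-\phi_{v'}| .
\]
These are discrete versions of $\|\phi\|^2$, $\|r\gradG\phi\|^2$ and $\|\gradG\phi\|_{L^1}$. Note that $\mathcal E(\phi)\le C\|\phi\|_{\mathcal V}$.

\begin{lem}\label{LemSplit}
Every function $q$ on $\mathcal V$ can be written as $q=\phi+\psi$ with
\[
\|\psi\|_{\mathcal V}\le C\mathcal E(q),\qquad[\phi]\le C\sqrt N\,\mathcal E(q).
\]
\end{lem}
\begin{proof}
Let $k$ be a large integer, to be fixed below; until then, $C$ is independent of $k$. Call a vertex $v$ \emph{good} if $\omega(B_*(v,10k))\le\delta_k\theta_v$, and \emph{bad} otherwise. We take $\delta_k>0$, depending only on $k$, so small that for good $v$ all points of $B_*(v,2k)$ are regular and all vertices $u\in B_*(v,2k)$ satisfy $\delta_k\theta_v\le\theta_u$. By \eqref{omega} and bounded overlap,
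\begin{equation}\label{bad}
\sum_{v\text{ bad}}\theta_v\le C(k)N .
\end{equation}
For every vertex $u$ we have
\begin{equation}\label{count}
\sum_{v\text{ good},\ \dist_*(v,u)\le k}\theta_v\le Ck^2\theta_u .
\end{equation}
Indeed, the sum is at most $C|B_*(u,2k)|_*$. If it is not empty, then $\omega(B_*(u,8k))\le\theta_u$, and \eqref{growth} applies.

Fix a choice of $x^+$ for every regular $x$. For good $v$, apply the map $x\mapsto x^+$ to $v$ successively $k$ times, and let $\Pi v$ be a vertex at $\dist_*$-distance less than $h$ from the resulting point. Each step moves by less than $1/3$. Hence $u=\Pi v$ satisfies
\begin{equation}\label{high}
\dist_*(v,u)\le k,\qquad r_u\ge e^{k\eta-1}r_v .
\end{equation}

We claim that if $v\sim v'$ are both good, then $\Pi v$ and $\Pi v'$ are joined by a path in the graph all of whose vertices $u$ satisfy \eqref{high}. Consider a curve of regular points from $y$ to $y'$ on which $\sigma\ge\xi$. Subdivide it by points $y_i$ with $\dist(y_i,y_{i+1})\le c_2r(y_i)$. Then $y_i^+$ and $y_{i+1}^+$ lie in $B(y_i,4c_2r(y_i))$. By Lemma~\ref{LemReg}, $y^+$ and $(y')^+$ are joined by a curve on which $\sigma\ge\xi+\eta$ and which stays within $\dist_*$-distance $1/3$ of the original curve. Apply this $k$ times, starting with a shortest curve from $v$ to $v'$. The final curve lies in $B_*(v,3h+k/3)$, and on it $\sigma\ge\sigma(v)-3h+k\eta$. A path following this curve proves the claim.

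After removing loops, such a path uses each edge at most once. Thus \eqref{high} and \eqref{count} give, for any functions $\phi$ and $\psi$,
\begin{align}
\sum_{v\sim v'\text{ both good}}\theta_vr_v|\phi_{\Pi v}-\phi_{\Pi v'}|&\le Ck^2e^{-k\eta}[\phi],\label{con1}\\
\sum_{v\text{ good}}\theta_vr_v^2\psi_{\Pi v}^2&\le Ck^2e^{-2k\eta}\|\psi\|_{\mathcal V}^2 .\label{con2}
\end{align}
We now fix $k>1/\eta$ so that both factors on the right are at most $1/4$.

Define $\phi_v=q_v$ for bad $v$ and $\phi_v=\phi_{\Pi v}$ for good $v$. This recursion terminates, since $r_{\Pi v}>r_v$ and $\mathcal V$ is finite. The function $\psi=q-\phi$ vanishes at bad vertices, and $\psi_v=\psi_{\Pi v}+q_v-q_{\Pi v}$ at good ones. The vertices $v$ and $\Pi v$ are joined by a path of bounded length, so \eqref{con2} yields $\|\psi\|_{\mathcal V}\le\frac12\|\psi\|_{\mathcal V}+C\mathcal E(q)$. This is the first estimate, and it implies $\mathcal E(\phi)\le C\mathcal E(q)$.

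In $[\phi]$, we treat the edges with two good ends by \eqref{con1}, and the other edges by the Cauchy--Schwarz inequality and \eqref{bad}. This gives $[\phi]\le\frac14[\phi]+C\sqrt N\,\mathcal E(\phi)$, and the second estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThWeight} for $d=2$]
Let $q_v$ be the mean of $p$ over $B_*(v,4h)$, and put
\[
O^2=\sum_v\|p-q_v\|_{L^2(B_*(v,4h))}^2.
\]
Note that $B_*(v,4h)\subset B(v,c_1r_v/6)$. Apply Lemma~\ref{LemLocal} to each pair $(v,r_v/6)$ and add the resulting fields. Their supports have bounded overlap, so
\[
O\le C\sup_{\bu\in V_T}b(\bu,p)/\|\bu\|_w .
\]
For $v\sim v'$, the balls $B_*(v,4h)$ and $B_*(v',4h)$ both contain $B_*(v,h)$, whose area is comparable to $\theta_vr_v^2$. Hence $\mathcal E(q)\le CO$.

Take a partition of unity $\zeta_v$ with $\zeta_v=0$ outside $B_*(v,3h/2)$ and $|\gradG\zeta_v|\le C/r$. For a function $\phi$ on $\mathcal V$ put $\hat\phi=\sum_v\phi_v\zeta_v$. Then
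\[
\|p-\hat q\|\le CO,\qquad\|\hat\phi\|\le C\|\phi\|_{\mathcal V},\qquad\|\gradG\hat\phi\|_{L^1}\le C[\phi].
\]
Split $q=\phi+\psi$ as in Lemma~\ref{LemSplit}. Since $p$ has mean zero, \eqref{defS} gives
\[
\|p\|\le\|p-\hat q\|+\|\hat\psi\|+S^{-1}\|\gradG\hat\phi\|_{L^1}\le C\big(1+\sqrt N/S\big)O .\qedhere
\]
\end{proof}

\section{A uniformly well-posed variational surface Stokes problem}\label{s_Stokes}
Let $f\in V_T'$ vanish on $E$, and put $\|f\|_{\rm en}:=\sup_{\bv\in V_T^0}f(\bv)/\|E_s(\bv)\|$. By \cite[Theorem 4.3]{JOR} there is a unique pair $(\bu,p)\in V_T^0\times L_0^2(\Gamma)$ with
\begin{equation}\label{Stokes}
\begin{aligned}
a(\bu,\bv)+b(\bv,p)&=f(\bv)&&\text{for all }\bv\in V_T,\\
b(\bu,q)&=0&&\text{for all }q\in L^2(\Gamma).
\end{aligned}
\end{equation}

\begin{thm}\label{ThMain}
For every closed connected $C^2$ hypersurface $\Gamma\subset\R^{d+1}$, $d\ge2$,
\begin{equation}\label{main}
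\beta\ge c\,\frac{S}{\|\bH\|_{L^d}},\qquad\beta_E\ge c\,\frac{S}{S+\|\Ric\|_{L^{d/2}}^{1/2}},
\end{equation}
with $c>0$ depending only on $d$. The solution of \eqref{Stokes} satisfies
\begin{equation}\label{stab}
2\mu\|E_s(\bu)\|\le\|f\|_{\rm en},\qquad\|p\|\le\beta_E^{-1}\|f\|_{\rm en}\le C\,\frac{\|\bH\|_{L^d}}{S}\,\|f\|_{\rm en},
\end{equation}
and $\beta_E^{-1}$ is the norm of the map $f\mapsto p$.
\end{thm}
\begin{proof}
Take $w=|\Gamma|^{-2/d}+|\bH|^2$ in Theorem~\ref{ThWeight}. Then $\|\bv\|_1\le\|\bv\|_w$ by \eqref{norm}, and $1+\sqrt N/S\le C\|\bH\|_{L^d}/S$ by \eqref{trivial}. This gives the first bound. For the second, use $\|E_s(\bv)\|\le\|\bv\|_w$ with a constant weight $w\to0$.

Let $\bu_f\in V_T^0$ represent $f$ in the inner product $a$. Then $\bu$ is the $a$-orthogonal projection of $\bu_f$ onto the divergence-free fields, and $b(\cdot,p)=a(\bu_f-\bu,\cdot)$. Both $\bu$ and $\bu_f-\bu$ have $a$-norm at most that of $\bu_f$, which gives \eqref{stab}. Finally, $f=b(\cdot,p)$ has the solution $(0,p)$, so the factor $\beta_E^{-1}$ cannot be lowered.
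\end{proof}

\begin{rem}\label{remKorn}
Korn's constant on $V_T^0$ admits no bound of this kind, because of near-symmetries (cf. \cite{BDL}). Ellipsoids with three different axes have $E=\{0\}$, but as they approach a sphere the strain of a transplanted rotation tends to zero. For this reason \eqref{stab} is stated in the energy norm.

The difficulty disappears if a term $\gamma\int_\Gamma\bu\cdot\bv\,ds$ with $\gamma>0$ is added to $a$, as in implicit time stepping. For a force $\mathbf f\in L^2$ and $\bu\in V_T$, testing with $\bu$ gives $\gamma\|\bu\|\le\|\mathbf f\|$ and $2\mu\gamma\|E_s(\bu)\|^2\le\|\mathbf f\|^2$. Then \eqref{main} yields
\[
\|p\|\le C\,\frac{\|\bH\|_{L^d}}S\big(|\Gamma|^{1/d}+\sqrt{\mu/\gamma}\big)\|\mathbf f\| .
\]
\end{rem}

\section{Upper bounds for the inf-sup constant}\label{s_upper}
\subsection{Optimality of the lower bound}
Our examples rest on the fact that flow through a conical neck produces strain.

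\begin{lem}\label{LemFlux}
Let $A\subset\Gamma$ carry the metric $d\tau^2+\varrho(\tau)^2g_{\mathbb S^{d-1}}$, $\tau_0<\tau<\tau_0+\epsilon$, with $\varrho\le3\epsilon\varrho'$. Let $q=(\tau-\tau_0)/\epsilon$ on $A$. Then
\[
\Big|\int_A\gradG q\cdot\bu\,ds\Big|\le3\int_A|E_s(\bu)|\,ds\qquad\text{for all }\bu\in V_T .
\]
\end{lem}
\begin{proof}
The trace of $E_s(\bu)$ over the tangent space of a parallel $\Sigma_\tau$ is a divergence on $\Sigma_\tau$ plus $(d-1)(\varrho'/\varrho)\,\bu\cdot\partial_\tau$. Hence $|\int_{\Sigma_\tau}\bu\cdot\partial_\tau|\le3\epsilon\int_{\Sigma_\tau}|E_s(\bu)|$. Now integrate in $\tau$.
\end{proof}

By \eqref{trivial}, the parameters in the next theorem cover all possible sizes of $\|\bH\|_{L^d}$ and $S$.

\begin{thm}\label{ThSharp}
For every $d\ge2$, every integer $m\ge1$ and every $\varsigma\in(0,1]$, there is a smooth closed connected hypersurface with
\[
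\|\bH\|_{L^d}\simeq m,\qquad S\simeq\varsigma,\qquad\beta\simeq\beta_E\simeq\varsigma/m .
\]
\end{thm}
\begin{proof}
Put $\epsilon=\frac1{10}\varsigma^{2/d}m^{-1-2/d}$. Fix a smooth closed convex hypersurface in $\{x_{d+1}\ge0\}$ that contains $[0,1]^d\times\{0\}$. Let $\Sigma^+$ be its translate by $\epsilon\mathbf e_{d+1}$, and $\Sigma^-$ the mirror image of $\Sigma^+$ in $\{x_{d+1}=0\}$. Divide $[0,1]^d$ into $m^d$ equal cubes $Q_i$. Over the centre of each cube, remove a disc of radius $2\epsilon$ from both sheets, and insert a fixed smooth neck of revolution scaled by $\epsilon$. The resulting $\Gamma$ has $\|\bH\|_{L^d}\simeq m$. Let $A_i^\pm\subset\Sigma^\pm$ be the flat annuli with radii $2\epsilon$ and $3\epsilon$, and let $T_i$ be the $i$-th neck together with $A_i^\pm$.

Let $q$ be $0$ on the necks and the lower sheet, linear in the radius on each $A_i^+$, and $1$ on the rest of the upper sheet. Then $\|q-\bar q\|\ge c$, and Lemma~\ref{LemFlux} gives $\beta_E\le C(m^d\epsilon^d)^{1/2}\le C\varsigma/m$. In view of \eqref{main}, it only remains to show $S\ge c\varsigma$.

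Let now $q$ be any function with $\|\gradG q\|_{L^\alpha}=1$. Let $e_i$ be the $L^\alpha$ norm of $\gradG q$ on the $i$-th neck and the two perforated copies of $Q_i$. Extend $q$ from each $A_i^\pm$ into the hole, with gradient of $L^\alpha$ norm at most $Ce_i$. This gives functions $q^\pm$ on $\Sigma^\pm$. The Sobolev--Poincar\'e inequality with exponents $(\alpha,2)$ is scale-invariant. Applied on $T_i$ and on both copies of $Q_i$, it shows that the means of $q^+$ and $q^-$ over $Q_i$ differ by at most $C\epsilon^{-d/2}e_i$. So their means $\gamma^\pm$ over $[0,1]^d$ satisfy
\[
|\gamma^+-\gamma^-|\le C\epsilon^{-d/2}m^{-d}\sum_ie_i\le C\epsilon^{-d/2}m^{-d/\alpha}\le C/\varsigma .
\]
The same inequality gives $\|q^\pm-\gamma^\pm\|_{L^2(\Sigma^\pm)}\le C$ and $\|q-\gamma^+\|_{L^2(T_i)}\le C(e_i+\|q^+-\gamma^+\|_{L^2(A_i^+)})$. Since $\sum_ie_i^2\le1$, we conclude that $\|q-\gamma^+\|\le C/\varsigma$.
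\end{proof}

\subsection{Necessity of the Sobolev inequality}
In this subsection we assume $\|\bH\|_{L^d}\le M$, and constants may depend on $d$ and $M$. We first show that tangential fields satisfy a Sobolev inequality whose constant does not involve $S$. Put $d'=d/(d-1)$.

\begin{lem}\label{LemSob}
There is $C_*=C_*(d,M)$ such that $\|\bu\|_{L^{d'}}\le C_*\|\nabla\bu^e\|_{L^1}$ for all Lipschitz tangential fields $\bu$.
\end{lem}
\begin{proof}
For $x_0\in\R^{d+1}$, the tangential field $((x-x_0)\cdot\bu)\,\bu/|\bu|$ has divergence $|\bu|+O(|x-x_0||\nabla\bu^e|)$. Hence
\begin{equation}\label{Hardy}
\|\bu\|_{L^1}\le C\int_\Gamma|x-x_0|\,|\nabla\bu^e|\,ds .
\end{equation}
We also use the Michael--Simon inequality \cite{MS}, $\|f\|_{L^{d'}}\le C_d\int_\Gamma|\gradG f|+|\kappa f|\,ds$. Its last term can be absorbed if $f$ is supported in a set on which $\int|\bH|^d\le\eps_d$, for a suitable $\eps_d>0$.

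Let $\varrho=|\{\bu\ne0\}|^{1/d}$, and divide $\R^{d+1}$ into cubes $Q$ of side $L\varrho$. Let $Y$ be the union of the cubes with $\int_{\Gamma\cap2Q}|\bH|^d>\eps_d$; there are at most $C$ of them. For each other cube, apply the Michael--Simon and H\"older inequalities to $|\bu|$ times a cutoff supported in $2Q$. Summing gives
\[
\|\bu\|_{L^1(\Gamma\setminus Y)}\le C\varrho\|\nabla\bu^e\|_{L^1}+CL^{-1}\|\bu\|_{L^1}.
\]
Let $\chi=(1-\dist(\cdot,Y)/(L\varrho))_+$, with the Euclidean distance. The components of $\{\chi>0\}$ have diameter at most $CL\varrho$. Applying \eqref{Hardy} to $\chi\bu$ on each of them gives
\[
\|\bu\|_{L^1(\Gamma\cap Y)}\le CL\varrho\|\nabla\bu^e\|_{L^1}+C\|\bu\|_{L^1(\Gamma\setminus Y)}.
\]
For $L=L(d,M)$ large we obtain
\begin{equation}\label{FK}
\|\bu\|_{L^1}\le C|\{\bu\ne0\}|^{1/d}\|\nabla\bu^e\|_{L^1}.
\end{equation}

We conclude by truncation, as in \cite{BCLS}. For $k\in\mathbb Z$ put $\bu_k=\min\{(|\bu|-2^k)_+,2^k\}\,\bu/|\bu|$, $e_k=\|\nabla\bu_k^e\|_{L^1}$ and $X_k=2^k|\{|\bu|>2^k\}|^{1/d'}$. We have $|\nabla\bu_k^e|\le C2^k|\bu|^{-1}|\nabla\bu^e|1_{\{|\bu|>2^k\}}$, so $\sum_ke_k\le C\|\nabla\bu^e\|_{L^1}$. Applied to $\bu_k$, \eqref{FK} gives $X_{k+1}\le CX_k^{1/d}e_k^{1/d'}$. As $\sum_kX_k<\infty$, H\"older's inequality yields $\|\bu\|_{L^{d'}}\le2\sum_kX_k\le C\sum_ke_k$.
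\end{proof}

\begin{thm}\label{ThConv}
If $\|\bH\|_{L^d}\le M$, then, with constants depending only on $d$ and $M$,
\[
cS\le\beta\le CS\quad(d\ge3),\qquad\qquad cS\le\beta\le CS\log(2+1/S)\quad(d=2).
\]
In particular, on a family with bounded $\|\bH\|_{L^d}$, we have $\inf\beta>0$ if and only if $\inf S>0$.
\end{thm}
\begin{proof}
The lower bounds follow from \eqref{main}. For the upper bounds it suffices, by density, to consider $C^1$ fields $\bu$ with $\|\bu\|_1=1$. If $d\ge3$, Lemma~\ref{LemSob} for $|\bu|^{k-1}\bu$ with $k=2(d-1)/(d-2)$ gives $\|\bu\|_{L^{\alpha'}}\le C$. Hence $b(\bu,q-\bar q)\le C\|\gradG q\|_{L^\alpha}$ for all $q$, and $\beta\le CS$.

Let $d=2$. Since $\beta\le\sqrt2$, we may assume $2I\le\min\{1/(2C_*),1/e\}$. Take $\Omega_0$ as in \eqref{defI} with ratio at most $2I$. Let $\Omega$ minimize $|\partial\Omega|/|\Omega|$ among the subsets of $\Omega_0$ with finite perimeter, where $\partial\Omega$ is the reduced boundary. Scale so that $|\Omega|=1$; then $\iota:=|\partial\Omega|\in[I,2I]$. By minimality and the coarea formula, $\iota\int_\Omega\zeta\le\int_\Omega|\gradG\zeta|+\int_{\partial\Omega}\zeta$ for Lipschitz $\zeta\ge0$. For a Lipschitz tangential field $\bv$, the choice $\zeta=\max|\bv|-|\bv|$ gives
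\[
\int_{\partial\Omega}|\bv|\le\int_\Omega|\nabla\bv^e|+\iota\|\bv\|_{L^2(\Omega)} .
\]
Lemma~\ref{LemSob}, with smooth approximations of $1_\Omega$, gives $\|\bv\|_{L^2(\Omega)}\le C_*(\int_\Omega|\nabla\bv^e|+\int_{\partial\Omega}|\bv|)$. Combining the two,
\[
\|\bv\|_{L^2(\Omega)}\le4C_*\int_\Omega|\nabla\bv^e|,\qquad\int_{\partial\Omega}|\bv|\le3\int_\Omega|\nabla\bv^e| .
\]
Take $\bv=|\bu|^{k-1}\bu$ with $k=\log(1/\iota)\ge1$, so that $\int_\Omega|\nabla\bv^e|\le k\|\bu\|_{L^{2k}(\Omega)}^{k-1}$. The first inequality gives $\|\bu\|_{L^{2k}(\Omega)}\le Ck$, and the second then gives $\int_{\partial\Omega}|\bu|^k\le(Ck)^k$. For $p=1_\Omega-1/|\Gamma|$ we have $\|p\|^2\ge1/2$ and
\[
b(\bu,p)\le\int_{\partial\Omega}|\bu|\le Ck\,\iota^{1-1/k}\le C\iota\log(1/\iota).\qedhere
\]
\end{proof}

\section{Surfaces with Willmore energy below $8\pi$}\label{s_W}
Let $d=2$, and let $W=\frac14\int_\Gamma\kappa^2ds$ be the Willmore energy. The proof of the next lemma uses Simon's monotonicity argument \cite{Si}, in a version with boundary as in \cite{Ri}. For a related cutting argument see \cite{MRS}.

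\begin{lem}\label{LemW}
$8\pi-W\le8\sqrt W\,I$.
\end{lem}
\begin{proof}
For $\bX=(x-x_0)/|x-x_0|^2$ we have $\divG(\bP\bX)=2(\bX\cdot\bn)^2-\kappa\,\bX\cdot\bn\ge-\kappa^2/8$. Let $\Omega\subset\Gamma$ be open with $C^1$ boundary, and let $x_0\in\Omega$. Integrating over $\Omega$ minus a shrinking ball about $x_0$ gives
\begin{equation}\label{mono}
4\pi\le\frac14\int_\Omega\kappa^2\,ds+2\int_{\partial\Omega}\frac{d\ell(x)}{|x-x_0|}.
\end{equation}
For any $x_0$ and $\varrho>0$, replace $\bX$ by $(x-x_0)/\varrho^2$ on $\{|x-x_0|<\varrho\}$. There the divergence of $\bP\bX$ is at least $\varrho^{-2}-\kappa^2/4$. Integrating over $\Gamma$ gives $|\Gamma\cap\{|x-x_0|<\varrho\}|\le W\varrho^2$. Hence, for every $x$,
\[
\int_\Omega\frac{ds(x_0)}{|x-x_0|}\le\int_0^\infty\min\{|\Omega|,W\tau^{-2}\}\,d\tau=2\sqrt{W|\Omega|}.
\]
Averaging \eqref{mono} over $x_0\in\Omega$ yields $4\pi\le\frac14\int_\Omega\kappa^2+4\sqrt W|\partial\Omega|/|\Omega|^{1/2}$. Adding the same inequality for the complement of $\Omega$ completes the proof.
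\end{proof}

\begin{thm}\label{ThW}
There are absolute constants $c,C>0$ such that the following holds for closed connected $C^2$ surfaces in $\R^3$.
\begin{itemize}
\item[(i)] If $\Gamma$ has genus $\mathfrak g$ and $W<8\pi$, then $\beta\ge c\,(8\pi-W)/\sqrt{1+\mathfrak g}$.
\item[(ii)] For every $\delta>0$, $\beta$ is bounded away from zero on the set of all surfaces with $W\le8\pi-\delta$.
\item[(iii)] For $0<\delta\le1/10$, the infimum of $\beta$ over topological spheres with $W\le8\pi-\delta$ lies between $c\delta$ and $C\delta$. The same is true of $\beta_E$.
\end{itemize}
\end{thm}
\begin{proof}
By the Gauss--Bonnet theorem, $\|\bH\|^2=4W-8\pi(1-\mathfrak g)\le8\pi(3+\mathfrak g)$. So (i) follows from \eqref{main}, \eqref{defI} and Lemma~\ref{LemW}. The infimum of $W$ in genus $\mathfrak g$ tends to $8\pi$ as $\mathfrak g\to\infty$ \cite{KLS}. Thus $W\le8\pi-\delta$ bounds the genus, and (ii) follows.

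For the upper bound in (iii), take the catenoid with radius $\varrho(\tau)=(\delta^2+\tau^2)^{1/2}$, where $\tau$ is arclength along the meridian. Cut it at the two circles $\varrho=\sqrt\delta$. There the sine of its slope angle is $\delta/\varrho=\sqrt\delta$, which is also the value for a unit sphere at distance $\sqrt\delta$ from the axis. So we can attach tangentially two unit spheres, each with a small cap removed. This gives an embedded $C^{1,1}$ sphere with $W=4\pi(1+\sqrt{1-\delta})\le8\pi-2\pi\delta$. After a slight smoothing near the two circles, $W\le8\pi-\delta$.

Let $q$ rise linearly from $0$ to $1$ on $\delta<\tau<2\delta$ and be constant on either side. Then $\|q-\bar q\|\ge c$. Lemma~\ref{LemFlux} applies with $\epsilon=\delta$ on a strip of area at most $C\delta^2$. Hence $\beta\le\beta_E\le C\delta$.
\end{proof}

\section{Conclusions and outlook}
We have bounded the inf-sup constant of the surface Stokes problem from below by $S/\|\bH\|_{L^d}$, up to a dimensional factor, and shown that no better bound in terms of these two quantities exists. For surfaces of bounded bending energy, inf-sup stability is lost exactly when the isoperimetric constant tends to zero. This requires the Willmore energy to reach $8\pi$ in the limit.

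Three questions remain open. We do not know whether the logarithm in Theorem~\ref{ThConv} is needed, nor whether the genus can be removed from Theorem~\ref{ThW}(i). Also, for $d\ge3$ the proof of Theorem~\ref{ThWeight} uses only the negative part of $\Ric$. For $d=2$, the Gauss--Bonnet theorem gives the same improvement in positive genus, but we have not obtained it for spheres.

\begin{thebibliography}{99}\small
\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste, Sobolev inequalities in disguise, \emph{Indiana Univ. Math. J.} 44 (1995).
\bibitem{BNS} G. A. Benavides, R. H. Nochetto, M. Shakipov, $L^p$-based Sobolev theory on closed manifolds of minimal regularity: Vector-valued problems, arXiv:2508.11109.
\bibitem{BG} L. Boccardo, T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, \emph{J. Funct. Anal.} 87 (1989).
\bibitem{BDL} A. Bonito, A. Demlow, M. Licht, A divergence-conforming finite element method for the surface Stokes equation, \emph{SIAM J. Numer. Anal.} 58 (2020).
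\bibitem{BB} J. Bourgain, H. Brezis, On the equation $\Div Y=f$ and application to control of phases, \emph{J. Amer. Math. Soc.} 16 (2003), 393--426.
\bibitem{CM} A. Cianchi, V. Maz'ya, Second-order two-sided estimates in nonlinear elliptic problems, \emph{Arch. Ration. Mech. Anal.} 229 (2018).
\bibitem{DMRT} R. Dur\'an, M.-A. Muschietti, E. Russ, P. Tchamitchian, Divergence operator and Poincar\'e inequalities on arbitrary bounded domains, arXiv:0906.2050.
\bibitem{GP} B. G\"uneysu, S. Pigola, The Calder\'on--Zygmund inequality and Sobolev spaces on noncompact Riemannian manifolds, \emph{Adv. Math.} 281 (2015).
\bibitem{Ha} P. Hartman, Geodesic parallel coordinates in the large, \emph{Amer. J. Math.} 86 (1964).
\bibitem{JOR} T. Jankuhn, M. A. Olshanskii, A. Reusken, Incompressible fluid problems on embedded surfaces: Modeling and variational formulations, \emph{Interfaces Free Bound.} 20 (2018).
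\bibitem{KLS} E. Kuwert, Y. Li, R. Sch\"atzle, The large genus limit of the infimum of the Willmore energy, \emph{Amer. J. Math.} 132 (2010).
\bibitem{MS} J. H. Michael, L. M. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$, \emph{Comm. Pure Appl. Math.} 26 (1973).
\bibitem{MRS} M. M\"uller, F. Rupp, C. Scharrer, Short closed geodesics and the Willmore energy, arXiv:2304.01809.
\bibitem{MSv} S. M\"uller, V. \v Sver\'ak, On surfaces of finite total curvature, \emph{J. Differential Geom.} 42 (1995).
\bibitem{NS} R. H. Nochetto, M. Shakipov, Fluid problems posed on closed hypersurfaces: Circumventing the saddle-point structure, arXiv:2610.36641.
\bibitem{PSW} J. Pr\"uss, G. Simonett, M. Wilke, On the Navier--Stokes equations on surfaces, arXiv:2005.00830.
\bibitem{Ri} T. Rivi\`ere, Lipschitz conformal immersions from degenerating Riemann surfaces with $L^2$-bounded second fundamental forms, \emph{Adv. Calc. Var.} 6 (2013).
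\bibitem{Si} L. Simon, Existence of surfaces minimizing the Willmore functional, \emph{Comm. Anal. Geom.} 1 (1993).
\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984).
\end{thebibliography}

\section{Appendix}
We prove Lemmas~\ref{LemPlane} and~\ref{LemChart}. Estimates of the form \eqref{T} are standard for equations with $L^1$ data \cite{BG}. Controlling a conformal factor by the potential of the curvature is also classical; see, e.g., \cite{MSv}.

\begin{proof}[Proof of Lemma~\ref{LemPlane}]
Let $\lambda_0$ be a median of $\lambda$, and let $\psi_k$ be $\lambda-\lambda_0$ truncated at $\pm k$, for $k=1,2,\dots$. By \eqref{T}, $\|\nabla\psi_k\|_{L^2}^2\le2k\delta$. Sobolev's inequality gives $\|\psi_1\|_{L^4}\le C\sqrt\delta$. Trudinger's inequality $\int_D\exp(c\psi_k^2/(k\delta))\le C$ gives $|\{|\lambda-\lambda_0|\ge k\}|\le Ce^{-ck/\delta}$. Summing over $k$, we get $\|e^{|\lambda-\lambda_0|}-1\|_{L^4}\le C\sqrt\delta$ for small $\delta$. As $\lambda$ has mean zero, $|\lambda_0|\le C\sqrt\delta$, and the first assertion follows.

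The distance from a fixed point has Euclidean gradient at most $e^\lambda$, which is bounded in $L^4$. So Morrey's inequality gives the second assertion.

Finally, $\psi=\min\{|\lambda|,1\}$ satisfies $\|\psi\|_{H^1(D)}^2\le C\delta$. For $\varrho\in(\frac1{16},\frac18)$ we have $\max_{\partial D_\varrho}\psi^2\le C\int_{\partial D_\varrho}\psi^2+|\nabla\psi|^2$. Thus, for small $\delta$, we have $|\lambda|<1$ on all of $\partial D_\varrho$ for a set of radii of measure at least $1/32$. A curve crossing these circles has length at least $1/(32e)>1/100$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemChart}]
From \eqref{area} we get $\theta\le4$ and $\theta(x,t/4)\ge(1-\eps/2)\theta$. For $y\in B(x,t/4)$ we have $B(x,t/4)\subset B(y,t/2)\subset B(x,t)$. So \eqref{area} also gives
\begin{equation}\label{lower}
\theta(y,t')\ge\tfrac14\theta(x,t/4)-\tfrac12\eps\theta\ge\theta/8\qquad\text{for }y\in B(x,t/4),\ t'\le t/2 .
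\end{equation}

\emph{Step 1: a flat metric.} There is a smooth $F$ with $\int_\Gamma F=0$, $F=K$ on $B(x,t/4)$ and $\|F\|_{L^1}\le2\eps\theta$. If the closure of $B(x,t/4)$ is not all of $\Gamma$, cut off $K$ inside $B(x,t)$ and correct the mean outside that closure. Otherwise take $F=K$; then $|\int_\Gamma K|\le4\eps<2\pi$, so $\int_\Gamma K=0$ by the Gauss--Bonnet theorem. Solve $-\Delta_\Gamma\Lambda=F$. Testing with truncations of $\Lambda$ gives
\begin{equation}\label{TL}
\int_{\{\xi<\Lambda<\xi+1\}}|\gradG\Lambda|^2\,ds\le\eps\theta\qquad\text{for all }\xi\in\R .
\end{equation}
The metric $g_0=e^{-2\Lambda}g$ is flat on $B(x,t/4)$. Let $R\in(0,\infty]$ be the $g_0$-distance from $x$ to the complement of this ball, and let $\Psi$ be the exponential map of $g_0$ at $x$. Then $\Psi:D_R\to B(x,t/4)$ is a local isometry for $g_0$. Every curve that starts at $\Psi(z)$ and has $g_0$-length less than $R-|z|$ has a unique lift starting at $z$.

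\emph{Step 2: multiplicity.} Consider discs $U$, with centre $z_U$ and radius $\varrho$, such that the concentric disc $3U$ lies in $D_R$. The image $\Psi(U)$ is the $g_0$-ball of radius $\varrho$ about $\Psi(z_U)$. Let $\Lambda_U$ be the mean of $\Lambda\circ\Psi$ over $U$, and put
\[
m(U)=\varrho^2/|\Psi(U)|_{g_0},\qquad\ell(U)=\varrho\,e^{\Lambda_U}.
\]
Both depend continuously on $U$. Let $n(y,U)$ be the number of preimages of $y$ in $U$. For $y,y'\in\Psi(U)$, lifting a curve from $y$ to $y'$ of $g_0$-length less than $2\varrho$ shows that $n(y,U)\le n(y',3U)$. Integrate this over $y'$. Also apply it to $\frac13U$ and integrate over $y$. By the area formula,
\begin{equation}\label{mult}
n(\cdot,U)\le9\pi\,m(U)\ \text{ on }\Gamma,\qquad n(\cdot,U)\ge\tfrac\pi9\,m(U)\ \text{ on }\Psi(\tfrac13U).
\end{equation}
The map $\Phi_U(z)=\Psi(z_U+\varrho z)$ satisfies $\Phi_U^*g=\ell(U)^2e^{2\lambda_U}|dz|^2$. By \eqref{TL} and \eqref{mult}, $\lambda_U\in\mathcal T_\delta$ with $\delta=9\pi\eps\,m(U)\theta$.

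\emph{Step 3: self-improvement.} There is an absolute constant $C_1\ge2$ such that, for small $\eps$,
\begin{equation}\label{boot}
m(U)\theta\le\eps^{-1/2}\ \text{ and }\ \ell(U)\le t\qquad\Longrightarrow\qquad m(U)\theta\le C_1 .
\end{equation}
Indeed, under these hypotheses Lemma~\ref{LemPlane} applies to $\lambda_U$. By lifting curves we obtain
\begin{equation}\label{incl}
B(\Psi(z_U),\ell(U)/100)\subset\Psi(\tfrac18U).
\end{equation}
Then \eqref{lower} and \eqref{mult} give
\[
\frac\theta8\Big(\frac{\ell(U)}{100}\Big)^2\le|\Psi(\tfrac13U)|\le\frac{9\,\ell(U)^2}{\pi\,m(U)}\int_De^{2\lambda_U}\le\frac{C\ell(U)^2}{m(U)},
\]
which proves \eqref{boot}. We require $\eps_0^{-1/2}>C_1$. For very small discs $m=1/\pi$, so $m\theta\le C_1$. By continuity, $m(U)\theta\le C_1$ persists along any continuous family of discs that starts from these, as long as $\ell(U)\le t$.

\emph{Step 4: size of the chart.} We claim that $\ell(D_\varrho)=c_0t$ for some $\varrho\le R/3$, if $c_0$ is small. Suppose not. Then $\ell(D_\varrho)<c_0t$ for all $\varrho\le R/3$. As $\Lambda$ is bounded, $R<\infty$, and there is a unit vector $e$ with $\Psi(Re)\notin B(x,t/4)$. Continue the family $D_\varrho$ by the discs $U_\varrho$ with centre $(R-3\varrho)e$ and radius $\varrho$, where $\varrho$ now decreases from $R/3$ to $0$.

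As long as $m\theta\le C_1$, Lemma~\ref{LemPlane} gives $|\Lambda_{U_\varrho}-\Lambda_{U_{\varrho'}}|\le C\sqrt\eps$ for $0.9\varrho\le\varrho'\le\varrho$, since these two discs overlap in a fixed proportion. With $\varrho_k=0.9^kR/3$ and $\eps$ small, it follows that
\[
\ell(U_\varrho)\le2c_0t\cdot0.95^k<t\qquad\text{for }\varrho_{k+1}\le\varrho\le\varrho_k .
\]
By Step 3 and continuity, these bounds hold for all $k$. The centre of $U_{\varrho_{k+1}}$ lies in $U_{\varrho_k}$. By Lemma~\ref{LemPlane}, the images of the two centres are at distance at most $C\ell(U_{\varrho_k})$. Summing over $k$ gives $\dist(x,\Psi(Re))\le Cc_0t$, with $C$ independent of $c_0$. For $Cc_0<1/4$ this is a contradiction.

Let $\varrho$ be the smallest radius with $\ell(D_\varrho)=c_0t$, and put $U=D_\varrho$, $\Phi=\Phi_U$. Then $m(U)\theta\le C_1$, which gives (i) and (ii). By Jensen's inequality and \eqref{mult},
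\[
\pi(c_0t)^2\le\ell(U)^2\int_De^{2\lambda_U}\le9\pi\,m(U)\,|B(x,t)|=9\pi\,m(U)\,\theta t^2 .
\]
Hence $m(U)\ge c_0^2/(9\theta)$, and (iii) follows from \eqref{mult} and \eqref{incl}.
\end{proof}

\end{document}
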